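\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Fd}{F^\sigma_d(\Lambda)}
\newcommand{\hd}{\widehat{\delta}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
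\title[Gabor frame characterisations beyond lattices]{Gabor frame characterisations of generalised modulation spaces beyond lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Debrouwere and Prangoski characterised the modulation spaces defined via translation-modulation invariant Banach spaces of distributions by Gabor frames on lattices. We determine all separated sets to which their theorem extends: the Fourier transform of the Dirac comb of the set must be a measure of polynomial growth, and this condition is also sufficient. Thus Fourier quasicrystals are allowed, whereas no density condition is enough. We also enlarge the window classes, optimally so for lattices, and remove the hypothesis on the dual window. The last step rests on a Wiener lemma for the twisted convolution of measures that may have singular continuous parts.
\end{abstract}
\maketitle

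\section{Introduction}

Coorbit theory describes a modulation space through the size of its Gabor coefficients, and it does so on every sufficiently dense separated subset of phase space \cite{FG,G91}. It requires the space in which the short-time Fourier transform $V_\psi f$ is measured to be solid. Dimovski, Pilipovi\'c, Prangoski and Vindas \cite{DPPV} dropped this requirement. They attached a modulation space $\MM^F=\{f\in\SSS'(\R^n)\,|\,V_\psi f\in F\}$ to each translation-modulation invariant Banach space of distributions (TMIB) $F$ on $\R^{2n}$, and to each dual of such a space (DTMIB). The resulting class is very large: it contains every TMIB on $\R^n$ (Proposition \ref{universal}).

A Gabor frame characterisation of these spaces was found by Debrouwere and Prangoski \cite{DP}. Let $\Lambda\subset\R^{2n}$ be \emph{separated}, that is, let the sets $\lambda+U$, $\lambda\in\Lambda$, be disjoint for some bounded open neighbourhood $U$ of $0$. Put
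$$
\pi(x,\xi)=M_\xi T_x,\qquad T^\sigma_{(x,\xi)}G(t,\eta)=G(t-x,\eta-\xi)e^{-2\pi i x\cdot(\eta-\xi)}.
$$
For $\chi\in\DD(U)\setminus\{0\}$, the discrete space of \cite{DP} is
$$
\Fd=\Big\{c\in\C^\Lambda\,\Big|\,\sum_{\lambda\in\Lambda}c_\lambda T^\sigma_\lambda\chi\in F\Big\},\qquad \|c\|_{\Fd}=\Big\|\sum_{\lambda\in\Lambda}c_\lambda T^\sigma_\lambda\chi\Big\|_F.
$$
The analysis, synthesis and frame operators are
$$
C_\psi f=(V_\psi f(\lambda))_{\lambda\in\Lambda},\qquad D_\gamma c=\sum_{\lambda\in\Lambda}c_\lambda\pi(\lambda)\gamma,\qquad S_{\psi,\gamma}=D_\gamma C_\psi.
$$
We write $M^1_v=M^{1,1}_v$ and $\check v(z)=v(-z)$.

\begin{theorem}[{\cite[Theorem 6.6 and Corollary 6.7]{DP}}]\label{old}
Let $\Lambda$ be a lattice, let $F$ be a TMIB or a DTMIB on $\R^{2n}$, and set
$$
\sigma_F(x,\xi)=\|T_{(x,\xi)}\|_{\LL(F)}\max\{1,\|M_{(0,-x)}\|_{\LL(F)}\}.
$$
For $\psi\in M^1_{\check\sigma_F}$ and $\gamma\in M^1_{\sigma_F}$, the operators $C_\psi:\MM^F\to\Fd$ and $D_\gamma:\Fd\to\MM^F$ are continuous, the series being summed in the Ces\`aro sense. If moreover $S_{\psi,\gamma}=\operatorname{id}$ on $L^2$, then $S_{\psi,\gamma}=\operatorname{id}$ on $\MM^F$ and $\|f\|_{\MM^F}\asymp\|C_\psi f\|_{\Fd}$.
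\end{theorem}

The window classes in \cite{DP} are defined through amalgam spaces, but they coincide with those above (Remark \ref{compare}).

Theorem \ref{old} leaves three questions open. Does it hold on irregular sets, as in the solid case? What are the right window classes? Is it enough to know that $\psi$ generates a frame of $L^2$? We answer all three. Below, $\langle z\rangle=1+|z|$, $B_z$ is the closed unit ball centred at $z$, and a \emph{weight} is a submultiplicative, polynomially bounded Borel function with values in $[1,\infty)$. A hat denotes the symplectic Fourier transform, and $\delta_\Lambda=\sum_{\lambda\in\Lambda}\delta_\lambda$.

\begin{definition}
Let $\kappa$ be an even weight on $\R^{2n}$. A separated set $\Lambda$ is \emph{$\kappa$-Poisson} if $\hd_\Lambda$ is a Radon measure and
$$
|\hd_\Lambda|(B_z)\le C\kappa(z),\qquad z\in\R^{2n}.
$$
It is a \emph{Poisson set} if this holds for some $\kappa$.
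\end{definition}

Let $\theta\in C_c(\R^{2n})$ with $\theta(0)=1$. A series $\sum_\lambda f_\lambda$ is \emph{$\theta$-summable} to $f$ if $\sum_\lambda\theta(\lambda/N)f_\lambda\to f$ as $N\to\infty$. Convergence is meant in norm in a TMIB and in the weak-$\ast$ topology in a DTMIB. We call $\theta$ \emph{$\kappa$-admissible} if $\langle\cdot\rangle^s\widehat\theta\in L^1$ for some $s\ge0$ with $\kappa\le C\langle\cdot\rangle^s$. Smooth $\theta$ are always admissible, and for $\kappa=1$ so is the function that produces the Ces\`aro means. Finally, we set
$$
\rho(z)=\|\pi(z)\|_{\LL(\MM^F)},
$$
and let $\ZZ$ be the completion of $\SSS(\R^n)$ in the supremum norm of the Zak transform (Subsection \ref{test}).

\begin{theorem}\label{main1}
Let $\Lambda\subset\R^{2n}$ be separated and let $\kappa$ be an even weight. The following are equivalent.
\begin{itemize}
\item[$(i)$] $\Lambda$ is $\kappa$-Poisson.
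\item[$(ii)$] For every TMIB or DTMIB $F$ on $\R^{2n}$, $\Fd$ is a Banach space independent of $\chi$, and
$$
C_\psi:\MM^F\to\Fd,\qquad D_\gamma:\Fd\to\MM^F
$$
are continuous for all $\psi\in M^1_{\check\rho\kappa}$ and $\gamma\in M^1_{\rho\kappa}$. The series defining $D_\gamma c$ is $\theta$-summable in $\MM^F$ for every $\kappa$-admissible $\theta$.
\item[$(iii)$] For some $\psi\in\SSS(\R^n)\setminus\{0\}$ and all $\gamma\in M^1_\kappa$, the operator $S_{\psi,\gamma}$ is bounded on $\ZZ$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{main2}
Let $\Lambda$ be $\kappa$-Poisson, let $F$ be a TMIB or a DTMIB on $\R^{2n}$, and let $\psi\in M^1_{\max\{\rho,\check\rho\}\kappa}$. Suppose that $(\pi(\lambda)\psi)_{\lambda\in\Lambda}$ is a frame of $L^2$, with canonical dual frame $(\widetilde\psi_\lambda)_{\lambda\in\Lambda}$. Then $S_{\psi,\psi}$ is an automorphism of $\MM^F$, and there are $A,B>0$ such that, for all $f\in\MM^F$,
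\begin{gather*}
A\|f\|_{\MM^F}\le\|C_\psi f\|_{\Fd}\le B\|f\|_{\MM^F},\\
f=\sum_{\lambda\in\Lambda}(f,\widetilde\psi_\lambda)\,\pi(\lambda)\psi=\sum_{\lambda\in\Lambda}V_\psi f(\lambda)\,\widetilde\psi_\lambda .
\end{gather*}
Both series are $\theta$-summable in $\MM^F$ for every $\kappa$-admissible $\theta$.
\end{theorem}

Lattices are $1$-Poisson and $\rho\le\sigma_F$, so our window classes contain those of Theorem \ref{old}. The inclusion can be strict, and for lattices no further enlargement in terms of $\rho$ is possible (Proposition \ref{optimal}). Poisson sets also include Fourier quasicrystals that meet every lattice in a finite set. On the other hand, there are arbitrarily dense separated sets that are not Poisson. Since $(iii)$ does not mention a sequence space, no other choice of discrete space can repair the theorem for them, even for Schwartz windows (Corollary \ref{schwartz}).

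The proof of Theorem \ref{main1} is based on Janssen's representation of the frame operator \cite{Janssen}, which we also apply in $\R^{2n}$ to the twisted translations. The Fourier transform of the sampling measure was used earlier in the $L^2$-theory of irregular Gabor systems by Gabardo \cite{Gabardo}, and Matusiak \cite{Matusiak} gave a Janssen representation for model sets.

The main difficulty lies in Theorem \ref{main2}. The frame operator has the form $\int\pi(z)\dd\mu(z)$ with a finite measure $\mu$, and we need its inverse to have this form too. This is a theorem of Gr\"ochenig and Leinert \cite{GL} if $\mu$ is carried by a lattice, and of Balan \cite{Balan} if $\mu$ is discrete. For general measures it is false, by the Wiener--Pitt phenomenon \cite[Section 5.3]{Rudin}, and our measures may have singular continuous parts. We show that the separation of $\Lambda$ supplies a smooth functional calculus, and that this is enough (Theorem \ref{wiener}).

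For $L^p$ and Wiener amalgam spaces, Gabor expansions on lattices, their $\theta$-summability and the invertibility of the frame operator were studied in \cite{GHO,FW,BCKOR}. These works allow windows outside $M^1$. Our optimality statements concern the whole class of spaces, not each individual space.

Sections \ref{notation} and \ref{tmib} contain notation and the facts on TMIB that we need. The Wiener lemma is proved in Section \ref{twisted}. Section \ref{discrete} treats the discrete spaces and gives examples of Poisson sets. The main theorems are proved in Section \ref{gabor}.

\section{Notation}\label{notation}

We write $T_xf(t)=f(t-x)$, $M_\xi f(t)=e^{2\pi it\cdot\xi}f(t)$ and $(f,h)=\langle f,\overline h\rangle$. For $z=(x,\xi)$ and $w=(y,\eta)$ in $\R^{2n}$, let $[z,w]=y\cdot\xi-x\cdot\eta$ and $e_w(z)=e^{2\pi i[z,w]}$. Then
\begin{equation}\label{comm}
\pi(z)\pi(w)=e^{-2\pi ix\cdot\eta}\pi(z+w)=e_w(z)\pi(w)\pi(z).
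\end{equation}
The ordinary Fourier transform, with kernel $e^{-2\pi it\cdot\xi}$, is denoted by $\mathcal F$. The symplectic Fourier transform $\widehat\mu(w)=\int e_w\dd\mu$ extends to an involution of $\SSS'(\R^{2n})$, and
\begin{equation}\label{inv}
\phi=\int\widehat\phi(w)e_{-w}\dd w,\qquad\phi\in\SSS(\R^{2n}).
\end{equation}
The short-time Fourier transform $V_\psi f(z)=(f,\pi(z)\psi)$ satisfies
\begin{equation}\label{stft}
(V_\psi f,V_\gamma h)=(f,h)(\gamma,\psi),\qquad V_\psi\pi(z)=T^\sigma_zV_\psi .
\end{equation}

Throughout, $\Gamma=\frac12\Z^{2n}$ and $g\in\DD(\R^n)$ is a fixed function such that $g_k=\pi(k)g$, $k\in\Gamma$, is a Parseval frame of $L^2$. For every weight $v$,
\begin{equation}\label{atoms}
\psi=\sum_{k\in\Gamma}(\psi,g_k)g_k,\qquad\|\psi\|_{M^1_v}:=\|vV_g\psi\|_{L^1}\asymp\sum_{k\in\Gamma}|(\psi,g_k)|v(k);
\end{equation}
see \cite[Sections 6.4 and 12.2]{Gbook}. For any separated $\Lambda$, Schur's test and \eqref{atoms} show that $C_\psi:L^2\to\ell^2(\Lambda)$ and its adjoint $D_\psi$ have norm at most $C\|\psi\|_{M^1}$.

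We denote by $\MM^1_v$ the space of complex measures on $\R^{2n}$ with $\|\mu\|_v=\int v\dd|\mu|<\infty$, and omit $v$ when $v=1$. It is a Banach algebra with unit $\delta_0$ both for the convolution $\ast$ and for the twisted convolution
$$
\int\phi\dd(\mu\#\nu)=\iint\phi(z+w)e^{-2\pi ix\cdot\eta}\dd\mu(z)\dd\nu(w).
$$
We have $|\mu\#\nu|\le|\mu|\ast|\nu|$, and multiplication by $e_w$ is an automorphism for both products. The operators $\pi(\mu)=\int\pi(z)\dd\mu(z)$ on $L^2$ satisfy
\begin{equation}\label{rep}
\pi(\mu\#\nu)=\pi(\mu)\pi(\nu),\qquad\pi(e_w\mu)=\pi(w)^{-1}\pi(\mu)\pi(w).
\end{equation}
The map $\mu\mapsto\pi(\mu)$ is injective. Indeed, if $\pi(\mu)=0$, then $(\pi(\cdot)h,h)\mu$ has zero Fourier transform by \eqref{rep}, and $(\pi(\cdot)h,h)$ has no zeros when $h$ is a Gaussian.

For a positive measure $m$, we identify $L^1(m)$ with the space of finite measures that are absolutely continuous with respect to $m$.

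\section{Translation-modulation invariant Banach spaces of distributions}\label{tmib}

\subsection{Definition and basic properties}
A Banach space $E$ is a \emph{TMIB} on $\R^n$ if $\SSS(\R^n)\hookrightarrow E\hookrightarrow\SSS'(\R^n)$ continuously and densely, each $\pi(z)$ is bounded on $E$, and $\rho_E(z)=\|\pi(z)\|_{\LL(E)}$ is polynomially bounded. A \emph{DTMIB} is the strong dual of a TMIB. We use the following facts from \cite{DPPV}; see also \cite[Sections 3 and 6]{DP}. The orbits $z\mapsto\pi(z)f$ are norm continuous in a TMIB and weak-$\ast$ continuous in a DTMIB. If $F$ is a TMIB (DTMIB) on $\R^{2n}$, then $\MM^F$, normed by $\|V_gf\|_F$, is a TMIB (DTMIB) on $\R^n$.

Let $E$ be a TMIB or a DTMIB. The function $\rho_E$ is lower semicontinuous and submultiplicative. Letting $k\to\infty$ in $1\le\rho_E(z)^k\rho_E(-kz)$ gives $\rho_E\ge1$, so $\rho_E$ is a weight. For $\mu\in\MM^1_{\rho_E}$ the integral $\pi(\mu)f$ exists in $E$, as a Bochner or a weak-$\ast$ integral, \eqref{rep} remains valid, and
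\begin{equation}\label{module}
\|\pi(\mu)\|_{\LL(E)}\le\|\mu\|_{\rho_E}.
\end{equation}
On a DTMIB, $\pi(\mu)$ is weak-$\ast$ continuous, and a bounded sequence converges weak-$\ast$ as soon as it converges in $\SSS'(\R^n)$.

Since $\|g_k\|_E\le C\rho_E(k)$ and $|(f,g_k)|\le C\check\rho_E(k)\|f\|_E$, \eqref{atoms} shows that $M^1_{\rho_E}\subseteq E$ and that $(f,\psi)$ extends continuously to $E\times M^1_{\check\rho_E}$. This defines $V_\psi f$ for such $f$ and $\psi$.

\begin{proposition}\label{universal}
Every TMIB $E$ on $\R^n$ equals $\MM^F$, with proportional norms, for some TMIB $F$ on $\R^{2n}$.
\end{proposition}
\begin{proof}
The operator $\mathcal UK(x,\xi)=\int K(t-x,t)e^{-2\pi it\cdot\xi}\dd t$ is a linear change of variables followed by a partial Fourier transform. Hence it is an automorphism of $\SSS(\R^{2n})$ and of $\SSS'(\R^{2n})$, and it conjugates time-frequency shifts into time-frequency shifts, up to unimodular factors and a linear change of the parameter. The Bochner space $L^1(\R^n;E)$ is a TMIB \cite[Examples 3.3$(iii)$]{DP}, and thus so is $F=\mathcal U(L^1(\R^n;E))$. As $V_gf=\mathcal U(\overline g\otimes f)$, we have $V_gf\in F$ if and only if $f\in E$, and then $\|V_gf\|_F=\|g\|_{L^1}\|f\|_E$.
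\end{proof}

\subsection{A test space}\label{test}
We use the Zak transform in the form
$$
Zf(z)=\sum_{j\in\Z^n}(\pi(z)f)(j).
$$
The function $|Zf|$ is $\Z^{2n}$-periodic, and $Z$ extends to a unitary operator from $L^2(\R^n)$ onto $L^2([0,1]^{2n})$. Let $\ZZ$ be the closure of $\SSS(\R^n)$ in the Banach space $\{f\in L^2\,|\,Zf\in L^\infty\}$, normed by $\|Zf\|_{L^\infty}$. Since $|Z(\pi(w)f)(z)|=|Zf(z+w)|$, this is a TMIB with $\rho_\ZZ=1$.

The next lemma is a local converse of \eqref{module}. Reading off a spreading function of small support by means of a Dirac comb is an idea from operator identification; see \cite{KP}.

\begin{lemma}\label{zak}
Let $T\in\LL(\ZZ)$ and $u\in\SSS'(\R^{2n})$ satisfy $(Tf,h)=\langle u,(\pi(\cdot)f,h)\rangle$ for all $f,h\in\SSS(\R^n)$. Then $u$ is a Radon measure and $\sup_z|u|(B_z)\le C\|T\|_{\LL(\ZZ)}$, where $C$ depends only on $n$.
\end{lemma}
\begin{proof}
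Let $Q'\subset Q$ be concentric open cubes with sides $1/2$ and $1$ parallel to the axes, and let $\phi\in\DD(Q)$ equal $1$ on $Q'$. The strong integral
$$
T_\phi=\int\widehat\phi(w)\pi(w)T\pi(w)^{-1}\dd w
$$
has norm at most $\|\widehat\phi\|_{L^1}\|T\|$ on $\ZZ$. By \eqref{comm} and \eqref{inv}, $(T_\phi f,h)=\langle\phi u,(\pi(\cdot)f,h)\rangle$. For $f\in\SSS(\R^n)$ the map $z\mapsto\pi(z)f$ is smooth with values in $\SSS(\R^n)$, and $\phi u$ has compact support. Therefore $T_\phi f=\langle\phi u,\pi(\cdot)f\rangle\in\SSS(\R^n)$ and $Z(T_\phi f)(0)=\langle u,\phi Zf\rangle$.

Given $\Phi\in\DD(Q')$, put $f(t)=\sum_{k\in\Z^n}\int\Phi(k-t,\xi)e^{-2\pi ik\cdot\xi}\dd\xi$. Then $f\in\SSS(\R^n)$, and Poisson summation gives
$$
Zf(x,\xi)=\sum_{j,l\in\Z^n}\Phi(x+j,\xi+l)e^{-2\pi ij\cdot\xi}.
$$
Thus $\phi Zf=\Phi$ and $\|f\|_\ZZ=\|\Phi\|_{L^\infty}$, whence $|\langle u,\Phi\rangle|\le\|\widehat\phi\|_{L^1}\|T\|\|\Phi\|_{L^\infty}$. Translating $Q$ and $\phi$ does not change $\|\widehat\phi\|_{L^1}$, and the lemma follows.
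\end{proof}

\section{The twisted convolution of measures}\label{twisted}

Call $b\in\MM^1$ \emph{tame} if $\|\exp(itb)\|$ is polynomially bounded in $t\in\R$, the exponential being taken in $(\MM^1,\ast)$. Since $\ast$ is commutative, the tame measures form a real vector space. This section is devoted to the following result.

\begin{theorem}\label{wiener}
Let $m$ be a finite positive even measure on $\R^{2n}$ with an atom at each point of $\Q^{2n}$. Suppose that the tame elements of $L^1(m)$ span a dense subspace of $L^1(m)$. Let $v$ be a weight and let $\mu\in L^1(m)\cap\MM^1_v$ satisfy $\|\pi(\mu)\|_{\LL(L^2)}<1$. Then $\delta_0-\mu$ is invertible in $(\MM^1_v,\#)$.
\end{theorem}

We fix $m$ and $\mu$. Replacing $m$ by the equivalent measure $m+|\mu|+|\check\mu|$, we may assume that $|\mu|\le m$. Set $\widetilde m=\exp(m)$ and $\fM=L^1(\widetilde m)$. Because $\widetilde m\ast\widetilde m\ll\widetilde m$, the space $\fM$ is a unital Banach algebra for both $\ast$ and $\#$. We first study the commutative product.

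\subsection{The ordinary convolution}
A character of $(\fM,\ast)$ is the same thing as a function $\omega\in L^\infty(\widetilde m)$ with $\omega(0)=1$ and $\omega(z+w)=\omega(z)\omega(w)$ for $\widetilde m\otimes\widetilde m$-almost all $(z,w)$. We write $\omega(a)=\int\omega\dd a$; necessarily $|\omega|\le1$. The functions $e_w$ are examples.

Let $b\in L^1(m)$ be tame. Then $\omega(b)$ is real, because $|e^{it\omega(b)}|\le\|\exp(itb)\|$. As in Dixmier's functional calculus \cite{Dixmier}, for $f\in\DD(\R)$ we set
$$
f(b)=\int_\R\mathcal Ff(t)\exp(2\pi itb)\dd t\in\fM,\qquad\text{so that}\quad\omega(f(b))=f(\omega(b)).
$$
Tame measures are \emph{hermitian}, that is, they have real Fourier transform. Taking hermitian parts, we see that they are dense among the hermitian elements of $L^1(m)$. Hence every character is real on all hermitian elements of $L^1(m)$.

The family $|\omega|^\zeta$ in the next proof is a standard device in the theory of measure algebras \cite{Taylor}.

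\begin{lemma}\label{characters}
Let $\omega$ be a character of $(\fM,\ast)$.
\begin{itemize}
\item[$(i)$] $|\omega|$ is a character, and $|\omega|=1_H$ $m$-a.e.\ for a Borel set $H=-H$ containing $0$.
\item[$(ii)$] $\|\pi(\omega\mu)\|_{\LL(L^2)}\le\|\pi(\mu)\|_{\LL(L^2)}$.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ For $\operatorname{Re}\zeta>0$ the function $|\omega|^\zeta$ is a character. As $m$ is hermitian, the holomorphic function $\zeta\mapsto\int|\omega|^\zeta\dd m$ is real-valued, hence constant. Thus $\int(|\omega|-|\omega|^2)\dd m=0$, and $|\omega|\in\{0,1\}$ $m$-a.e. Reality on hermitian elements also gives $\omega(-z)=\overline{\omega(z)}$ $m$-a.e.

$(ii)$ Let $b_1,\dots,b_r\in L^1(m)$ be tame and let $\varepsilon>0$. Choose $f_j\in\DD(\R)$ supported within distance $\varepsilon$ of $\omega(b_j)$, with $f_j(\omega(b_j))=1$. The character $\omega$ takes the value $1$ on $f_1(b_1)\ast\dots\ast f_r(b_r)$, so the Fourier transform of this measure is non-zero at some $w$. Then $|\widehat b_j(w)-\omega(b_j)|\le\varepsilon$ for all $j$. By density, $\omega$ lies in the weak-$\ast$ closure of $\{e_w\}$ in $L^\infty(m)$. Consequently, $\pi(\omega\mu)$ lies in the weak operator closure of $\{\pi(e_w\mu)\}$, and \eqref{rep} applies.
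\end{proof}

We also need a form of Hoeffding's variance computation for $U$-statistics \cite{Hoeffding}.

\begin{lemma}\label{symm}
Let $p$ be a probability measure on $\R^{2n}$ and let $u_1,\dots,u_i\in L^2(p)$ have mean zero and norm at most $1$. Then, for all integers $L\geq1$,
$$
\|p^{\ast L}\ast(u_1p)\ast\dots\ast(u_ip)\|\le\binom{L+i}{i}^{-1/2}.
$$
\end{lemma}
\begin{proof}
Let $P=p^{\otimes(L+i)}$. For $J=\{j_1<\dots<j_i\}\subseteq\{1,\dots,L+i\}$ put $u_J=u_1(z_{j_1})\cdots u_i(z_{j_i})$. These functions are pairwise orthogonal in $L^2(P)$ and have norm at most $1$. For every $J$, the measure to be estimated is the image of $u_JP$ under addition of the $L+i$ variables. Average over $J$ and apply the Cauchy--Schwarz inequality.
\end{proof}

In the next two propositions, $I$ is a proper ideal of $(\fM,\ast)$ of the form
\begin{equation}\label{band}
I=\{a\in\fM\,|\,\|a\|_Y=0\},\qquad\|a\|_Y:=|a|(Y),
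\end{equation}
where $Y$ is a Borel set. Note that $\|\cdot\|_Y$ is the quotient norm of $\fM/I$, and so is submultiplicative. The following proposition says that, after a localisation, all measures dominated by $m$ are simultaneously close to multiples of one probability measure.

\begin{proposition}\label{local}
There are a character $\omega$ and a probability measure $p\in\fM$ with the following property. Put $\Delta(h)=hm-\omega(hm)p$ for $h\in L^\infty(m)$. For each $\varepsilon>0$ there are $\tau\in\fM\setminus I$, $C>0$, and a submultiplicative seminorm $q$ on $(\fM,\ast)$ such that
$$
q(a)\le\|a\|,\qquad\|a\ast\tau\|_Y\le Cq(a),\qquad q(\Delta(h))\le\varepsilon\|h\|_{L^\infty(m)}
$$
for all $a\in\fM$ and $h\in L^\infty(m)$.
\end{proposition}
\begin{proof}
Let $r$ be the spectral radius of $m$ in $\fM/I$. Choose a character $\omega$ that vanishes on $I$ and satisfies $|\omega(m)|=r$. Then $\omega=0$ a.e.\ outside $Y$, so the character $|\omega|$ also vanishes on $I$, and $r\le\int|\omega|\dd m\le r$. By Lemma \ref{characters}, we may therefore assume that $\omega=1_H$ $m$-a.e., where $H=-H$ and $m(H)=r>0$. Set
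$$
p=r^{-1}1_Hm,\qquad p'=r^{-1}m-p.
$$
Let $K\ge7$ be an integer. The constants below may depend on $K$.

STEP I: \emph{For all $L,j\ge0$,}
\begin{equation}\label{outside}
\|p^{\ast L}\ast p'^{\ast j}\|_Y\le C(1+1/K)^{L+j}\binom{L+j}{j}^{-1}.
\end{equation}
Indeed, $0\le\binom{L+j}{j}p^{\ast L}\ast p'^{\ast j}\le(p+p')^{\ast(L+j)}$, and $p+p'$ has spectral radius $1$ in $\fM/I$.

STEP II: \emph{There are $\tau\in\fM\setminus I$ and $\tau_L\in\fM$, $L\ge0$, such that}
\begin{equation}\label{divide}
\tau=p^{\ast L}\ast\tau_L,\qquad\|\tau_L\|\le C(1+3/K)^L.
\end{equation}
As $p$ is hermitian, there is a tame $b\in L^1(m)$ with $\|p-b\|<1/K$. In particular, $|\omega(b)-1|<1/K$. Choose $f\in\DD((1-1/K,1+1/K))$ with $f(\omega(b))=1$, and $f_1\in\DD(\R)$ with $|f_1|\le1/K$ and $f_1(t)=t-1$ on $\operatorname{supp}f$. Put
$$
\tau=f(b),\qquad a_0=\delta_0+f_1(b)+p-b.
$$
Then $\tau\notin I$, since $\omega(\tau)=1$. Comparing Fourier transforms gives $p\ast\tau=a_0\ast\tau$. Every character maps $a_0$ to within distance $2/K$ of $1$. So $a_0$ is invertible, and its inverse has spectral radius at most $(1-2/K)^{-1}<1+3/K$. We take $\tau_L=a_0^{\ast(-L)}\ast\tau$.

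STEP III: \emph{If $K$ is large enough, then}
\begin{equation}\label{joint}
\|\tau\ast\Delta(h_1)\ast\dots\ast\Delta(h_k)\|_Y\le C\varepsilon^k
\end{equation}
\emph{for all $k\ge0$ and all $h_1,\dots,h_k$ in the unit ball of $L^\infty(m)$.}

We have $\Delta(h)=r\big((h-\int h\dd p)p+hp'\big)$. Let $L=Kk$ and write $\tau=\tau_{2L}\ast p^{\ast L}\ast p^{\ast L}$. Expanding the product yields $r^k$ times a sum of $2^k$ terms. Each has $i$ factors of the form $(h-\int h\dd p)p$ and $j=k-i$ factors of the form $hp'$. Combine the former with one copy of $p^{\ast L}$ and use Lemma \ref{symm}. Combine the latter with the other copy and use $|hp'|\le p'$ and \eqref{outside}. Since $\binom{L+l}{l}\ge K^l$ for $0\le l\le k$, each term has $\|\cdot\|_Y$-seminorm at most
$$
C(1+3/K)^{2L}K^{-i/2}(1+1/K)^{L+j}K^{-j}\le Ce^{8k}K^{-k/2}.
$$
Hence \eqref{joint} holds once $2re^8K^{-1/2}\le\varepsilon$.

To finish, define for $x\in\fM$
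$$
\mathcal N(x)=\sup\varepsilon^{-k}\|x\ast\Delta(h_1)\ast\dots\ast\Delta(h_k)\|_Y\in[0,\infty],
$$
the supremum being over all $k\ge0$ and $h_1,\dots,h_k$ as above. Then $\mathcal N(\tau)<\infty$. If $\mathcal N(x)<\infty$, we have
$$
\|x\|_Y\le\mathcal N(x),\qquad\mathcal N(a\ast x)\le\|a\|\mathcal N(x),\qquad\mathcal N(\Delta(h)\ast x)\le\varepsilon\|h\|_{L^\infty(m)}\mathcal N(x).
$$
The seminorm $q(a)=\sup\{\mathcal N(a\ast x)\,|\,\mathcal N(x)\le1\}$ has the required properties.
\end{proof}

\subsection{Passage to the twisted convolution}
We turn $\#$ into a product of matrices over $(\fM,\ast)$. This is a measure-valued version of the Gabor matrices used in \cite{GSj}. We shall need the classical Wiener lemma for matrices \cite{GKW,Baskakov}: \emph{if a complex matrix $A=(A_{kl})_{k,l\in\Gamma}$ satisfies $\sum_j\sup_l|A_{l+j,l}|<\infty$ and is invertible on $\ell^2(\Gamma)$, then $A^{-1}$ satisfies the same condition.} By the spectral radius formula, for such a matrix $\|A\|_{\LL(\ell^2)}<1$ implies $\sup_l\sum_k|(A^N)_{kl}|\to0$.

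\begin{proposition}\label{decay}
There is $\tau'\in\fM\setminus I$ such that $\|\mu^{\#N}\#\beta\#\tau'\|_Y\to0$ as $N\to\infty$, for every $\beta\in\fM$.
\end{proposition}
\begin{proof}
For a matrix $A$ indexed by $\Gamma$, with entries in $\C$ or in $(\fM,\ast)$, put $\|A\|=\sup_l\sum_k\|A_{kl}\|$. If $q$ is a seminorm as in Proposition \ref{local}, put $q(A)=\sup_l\sum_kq(A_{kl})$. Both are submultiplicative on the matrices with $\|A\|<\infty$.

Let $G_{kl}(z)=(\pi(z)g_l,g_k)$, so that $|G_{kl}(z)|=|V_gg(k-l-z)|$, and let $C_0=\sup_z\sum_k|V_gg(k-z)|$. To $a\in\fM$ we associate the matrix $[a]=(G_{kl}a)_{k,l}$. The Parseval identity gives
$$
\sum_jG_{kj}(z)G_{jl}(w)=e^{-2\pi ix\cdot\eta}G_{kl}(z+w),\qquad\sum_k|G_{k0}(z)|^2=\|g\|_{L^2}^2.
$$
Therefore,
\begin{equation}\label{matrix}
\|[a]\|\le C_0\|a\|,\qquad[a\#a']=[a][a'],\qquad\|g\|_{L^2}\|a\|_Y\le\sum_k\|[a]_{k0}\|_Y.
\end{equation}

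Let $\omega$ and $p$ be given by Proposition \ref{local}. Applying $\omega$ to the entries of $[e_w\mu]$, we obtain the scalar matrix
$$
A_w=\big((\pi(e_w\omega\mu)g_l,g_k)\big)_{k,l},\qquad\|A_w\|\le C_1:=C_0\|\mu\|.
$$
The entries of $A_0$ are dominated by $\int|V_gg(k-l-z)|\dd|\mu|(z)$, a summable function of $k-l$. Moreover, $\|A_0\|_{\LL(\ell^2)}<1$ by Lemma \ref{characters}$(ii)$. Hence $\|A_0^N\|\to0$. By \eqref{rep}, $A_w^N=G(w)^*A_0^NG(w)$, and so $\|A_w^N\|\le C_0^2\|A_0^N\|$. Fix $N_0$, and then $\alpha>0$, such that
$$
\sup_w\|A_w^{N_0}\|\le\tfrac14,\qquad(C_1+\alpha)^{N_0}-C_1^{N_0}\le\tfrac14.
$$
Next choose $R$, and then $\varepsilon>0$, such that
$$
2C_0|\mu|(\{|z|>R\})+\varepsilon\sum_k\sup_{|z|\le R}|V_gg(k-z)|\le\alpha.
$$
Let $\tau$ and $q$ correspond to this $\varepsilon$.

Write $\mu=hm$ with $|h|\le1$. The matrix $[e_w\mu]-A_wp$ has entries $\Delta(G_{kl}e_wh)$. Split $h$ according to $|z|\le R$ and $|z|>R$. Use $q(\Delta(u))\le\varepsilon\|u\|_{L^\infty(m)}$ on the first part and $q(\Delta(u))\le2\|um\|$ on the second. This gives $q([e_w\mu]-A_wp)\le\alpha$. Expanding the $N_0$-th power, we find $q([e_w\mu]^{N_0})\le1/2$ for all $w$. Thus
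$$
\varepsilon_N:=\sup_wq([e_w\mu]^N)\to0.
$$

Now fix $\beta\in\fM$ and put $\beta_N=\mu^{\#N}\#\beta$. Multiplication by $e_w$ preserves $\|\cdot\|_Y$ and both products. Hence, uniformly in $l$ and $w$,
$$
\sum_k\|[\beta_N]_{kl}\ast(e_{-w}\tau)\|_Y=\sum_k\|[e_w\beta_N]_{kl}\ast\tau\|_Y\le Cq([e_w\mu]^N[e_w\beta])\le C'\varepsilon_N.
$$
By \eqref{inv}, $\sum_k\|[\beta_N]_{kl}\ast(\phi\tau)\|_Y\le C'\varepsilon_N\|\widehat\phi\|_{L^1}$ for all $\phi\in\SSS(\R^{2n})$. Choose $\phi_0\in\DD(\R^{2n})$ with $\tau'=\phi_0\tau\notin I$. Then \eqref{matrix} yields
$$
\|g\|_{L^2}\|\beta_N\#\tau'\|_Y\le\sum_{l}\sum_k\|[\beta_N]_{kl}\ast(G_{l0}\phi_0\tau)\|_Y\le C'\varepsilon_N\sum_l\|\widehat{G_{l0}\phi_0}\|_{L^1}.
$$
The last sum is finite, because each derivative of $G_{l0}$ decreases rapidly in $l$, uniformly on $\operatorname{supp}\phi_0$.
\end{proof}

We conclude with an argument by maximal left ideals, in the manner of Bochner and Phillips \cite{BP}.

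\begin{proof}[Proof of Theorem \ref{wiener}]
Suppose that $\delta_0-\mu$ has no left inverse in $(\fM,\#)$. It then lies in a maximal left ideal $J$, which is closed. The set $I=\{a\in\fM\,|\,a\#\fM\subseteq J\}$ is a closed two-sided ideal of $(\fM,\#)$ contained in $J$.

We check that Proposition \ref{decay} applies to $I$. For $w\in\Q^{2n}$, multiplication by $e_w$ is conjugation by the invertible element $\delta_w\in\fM$, so it preserves $I$. If $u\in L^\infty(\widetilde m)$ annihilates $I$ and $a\in I$, then $\widehat{ua}$ vanishes on $\Q^{2n}$, whence $ua=0$. By the Hahn--Banach theorem, $I$ is invariant under multiplication by $L^\infty(\widetilde m)$. It is therefore of the form \eqref{band}. For $a\in I$, $b\in\fM$ and bounded Borel functions $h,h'$, we have
$$
0=((ha)\#(h'b))(Y)=\iint1_Y(z+w)e^{-2\pi ix\cdot\eta}h(z)h'(w)\dd a(z)\dd b(w).
$$
Thus $1_Y(z+w)=0$ for $|a|\otimes|b|$-almost all $(z,w)$, and $a\ast b\in I$. So $I$ is a proper ideal of $(\fM,\ast)$.

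Let $\tau'$ be as in Proposition \ref{decay}. There is $b\in\fM$ with $\tau'\#b\notin J$. By maximality, $\beta\#\tau'\#b-\delta_0\in J$ for some $\beta\in\fM$. Since also $\mu^{\#N}-\delta_0\in J$, we obtain
$$
\mu^{\#N}\#\beta\#\tau'\#b-\delta_0\in J,\qquad N\ge1.
$$
The distance of the first term to $I$ tends to zero. Hence $\delta_0\in J$, a contradiction.

Thus $\delta_0-\mu$ has a left inverse $\nu\in\MM^1$. Then $\pi(\nu)=(\operatorname{id}-\pi(\mu))^{-1}$, and $\nu$ is a two-sided inverse because $\pi$ is injective.

It remains to show that $\nu\in\MM^1_v$. Approximate $\nu$ by a compactly supported $\nu_1$ so that $a=\delta_0-\nu_1\#(\delta_0-\mu)\in\MM^1_v$ satisfies $\|a\|\le1/2$. Write $|a|=a_1+a_2$ with $a_1,a_2\ge0$, $a_1$ compactly supported and $\|a_2\|_v\le1/4$. If $v\le C\langle\cdot\rangle^s$, then $\|a_1^{\ast j}\|_v\le C\langle j\rangle^s2^{-j}$. The binomial formula gives
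$$
\|a^{\#N}\|_v\le\|(a_1+a_2)^{\ast N}\|_v\le C\langle N\rangle^s(3/4)^N.
$$
Hence $\nu=\sum_{N\ge0}a^{\#N}\#\nu_1\in\MM^1_v$.
\end{proof}

\section{Discrete spaces on Poisson sets}\label{discrete}

In this section $\Lambda$ is separated and $U$ is as in the introduction.

\subsection{The Janssen representation}
For $a\in\ell^\infty(\Lambda)$ let $\hd_a=\sum_\lambda a_\lambda e_{-\lambda}\in\SSS'(\R^{2n})$ be the Fourier transform of $\sum_\lambda a_\lambda\delta_\lambda$.

\begin{lemma}\label{janssen}
For all $a\in\ell^\infty(\Lambda)$ and $f,h,\psi,\gamma\in\SSS(\R^n)$,
$$
\sum_{\lambda\in\Lambda}a_\lambda(f,\pi(\lambda)\psi)(\pi(\lambda)\gamma,h)=\big\langle V_\psi\gamma\cdot\hd_a,(\pi(\cdot)f,h)\big\rangle .
$$
If $\hd_a$ is a measure and $|\hd_a|(B_z)$ is polynomially bounded, then $D_\gamma(aC_\psi f)=\pi(V_\psi\gamma\cdot\hd_a)f$ for all $f\in\SSS'(\R^n)$.
\end{lemma}
\begin{proof}
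By \eqref{stft}, $(f,\psi)(\gamma,h)=\int V_\psi\gamma(z)(\pi(z)f,h)\dd z$. Replacing $f$ and $h$ by $\pi(\lambda)^{-1}f$ and $\pi(\lambda)^{-1}h$ multiplies the integrand, a Schwartz function, by $e_{-\lambda}(z)$. Multiply by $a_\lambda$ and sum. Under the additional hypothesis, $V_\psi\gamma\cdot\hd_a$ has finite moments of all orders. Both operators are then transposes of continuous operators on $\SSS(\R^n)$, and they agree on $\SSS(\R^n)$, hence on $\SSS'(\R^n)$.
\end{proof}

The next result explains why Theorem \ref{wiener} applies to Poisson sets.

\begin{proposition}\label{poisson-wiener}
Let $\Lambda$ be a Poisson set, let $v$ be a weight, and let $\mu\in L^1(|\hd_\Lambda|)\cap\MM^1_v$. If $\pi(\mu)$ is positive and invertible on $L^2$, then $\mu$ is invertible in $(\MM^1_v,\#)$.
\end{proposition}
\begin{proof}
The measure $|\hd_\Lambda|$ is even, because $\delta_\Lambda$ is real. Choose a finite positive even measure $m$ equivalent to $|\hd_\Lambda|+\sum_{w\in\Q^{2n}}\delta_w$.

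Let $\varphi\in\DD(\R^{2n})$ be real-valued and supported in a translate of $U$, and set $b=\widehat\varphi\,\hd_\Lambda$. Then $\widehat b=\sum_\lambda T_\lambda\varphi$, and the terms have disjoint supports. With $\varphi_t=e^{it\varphi}-1$, it follows that $e^{it\widehat b}=1+\sum_\lambda T_\lambda\varphi_t$, that is,
$$
\exp(itb)=\delta_0+\widehat\varphi_t\,\hd_\Lambda .
$$
Each Schwartz seminorm of $\varphi_t$ is polynomially bounded in $t$, so $b$ is tame. By a partition of unity, these measures span $\{\widehat\varphi\,\hd_\Lambda\,|\,\varphi\in\DD(\R^{2n})\}$. This space is dense in $L^1(|\hd_\Lambda|)$, since the functions $\widehat\varphi$ are dense in $\SSS(\R^{2n})$.

The measures $\delta_w+\delta_{-w}$ and $i(\delta_w-\delta_{-w})$ are tame as well, because the Fourier coefficients of $x\mapsto e^{it\cos x}$ have $\ell^1$-norm $O(\langle t\rangle)$. Thus $m$ satisfies the hypotheses of Theorem \ref{wiener}. Apply that theorem to $\delta_0-t\mu$, where $t>0$ is so small that $\|\operatorname{id}-t\pi(\mu)\|_{\LL(L^2)}<1$.
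\end{proof}

\subsection{Basic properties and convergence}
Let $F$ be a TMIB or a DTMIB on $\R^{2n}$. For $\Phi\in\SSS(\R^{2n})$, $G\in\SSS'(\R^{2n})$ and polynomially bounded $c\in\C^\Lambda$, put
$$
R_\Phi G=((G,T^\sigma_\lambda\Phi))_{\lambda\in\Lambda},\qquad S_\Phi c=\sum_{\lambda\in\Lambda}c_\lambda T^\sigma_\lambda\Phi .
$$
For $s\ge0$ and $a\in\ell^\infty(\Lambda)$, let $\|a\|_{(s)}=\sup_z\langle z\rangle^{-s}|\hd_a|(B_z)$, with the value $\infty$ if $\hd_a$ is not a measure.

\begin{lemma}\label{key}
For all $\Phi,\Psi\in\SSS(\R^{2n})$ and $s\ge0$ there is $C>0$ such that
$$
\|S_\Psi(aR_\Phi G)\|_F\le C\|a\|_{(s)}\|G\|_F
$$
whenever $G\in F$ and $\|a\|_{(s)}<\infty$.
\end{lemma}
\begin{proof}
Up to a unimodular factor, $T^\sigma_z$ is the time-frequency shift on $\R^{2n}$ by $\iota z=(x,\xi,0,-x)\in\R^{4n}$. These factors cancel in $S_\Psi(aR_\Phi G)$. Hence Lemma \ref{janssen}, with $2n$ in place of $n$ and the separated set $\iota\Lambda$, describes this operator.

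Since $\iota$ is injective, there is a linear surjection $L:\R^{4n}\to\R^{2n}$ with $[\iota z,W]=[z,LW]$. The Fourier transform of $\sum_\lambda a_\lambda\delta_{\iota\lambda}$ is therefore $u=\hd_a\circ L$. In suitable linear coordinates, $u$ is the product of $\hd_a$ with a Lebesgue measure, so $|u|(B_W)\le C\|a\|_{(s)}\langle W\rangle^s$. Our operator equals $\pi(V_\Phi\Psi\cdot u)$. As $V_\Phi\Psi$ is a Schwartz function, \eqref{module} for the space $F$ gives the estimate.
\end{proof}

\begin{theorem}\label{seq}
Let $\Lambda$ be $\kappa$-Poisson.
\begin{itemize}
\item[$(i)$] $\Fd$ is a Banach space, independent of $\chi$ up to equivalence of norms.
\item[$(ii)$] $R_\Phi:F\to\Fd$ and $S_\Phi:\Fd\to F$ are continuous for each $\Phi\in\SSS(\R^{2n})$.
\item[$(iii)$] $\|e_zc\|_{\Fd}\le C\kappa(z)\|c\|_{\Fd}$ for all $z\in\R^{2n}$ and $c\in\Fd$.
\item[$(iv)$] Let $\theta$ be $\kappa$-admissible and put $\theta_N=\theta(\cdot/N)$. The operators $c\mapsto\theta_Nc$, $N\ge1$, are uniformly bounded on $\Fd$. If $F$ is a TMIB, they converge strongly to the identity.
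\end{itemize}
\end{theorem}
\begin{proof}
Let $\kappa\le C\langle\cdot\rangle^s$. Fix $\chi$ and put $\chi^\circ=\chi/\|\chi\|_{L^2}^2$. The functions $T^\sigma_\lambda\chi$ have disjoint supports, so $c=R_{\chi^\circ}S_\chi c$ for $c\in\Fd$. In particular, $c$ is polynomially bounded. Lemma \ref{key} with $G=S_\chi c$ gives
\begin{equation}\label{mult}
\|S_\Psi(ac)\|_F\le C\|a\|_{(s)}\|S_\chi c\|_F .
\end{equation}
The choice $a=1$ proves the continuity of $S_\Psi$ and the independence of $\chi$. Lemma \ref{key} with $a=1$ and $\Psi=\chi$ proves the continuity of $R_\Phi$. The space $\Fd$ is complete because it is isometric to the range of the bounded projection $S_\chi R_{\chi^\circ}$ on $F$. This shows $(i)$ and $(ii)$.

For $a=e_z|_\Lambda$ we have $\hd_a=T_{-z}\hd_\Lambda$. Thus $|\hd_a|(B_w)\le C\kappa(z)\kappa(w)$ and $\|a\|_{(s)}\le C\kappa(z)$. Now $(iii)$ follows from \eqref{mult}.

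For $(iv)$, take $s$ as in the definition of admissibility and $a=\theta_N|_\Lambda$. By Fourier inversion, $\hd_a=\int\widehat\theta(z)T_{z/N}\hd_\Lambda\dd z$. Hence $\|a\|_{(s)}\le C\|\langle\cdot\rangle^s\widehat\theta\|_{L^1}$, and \eqref{mult} gives the uniform bound. Since $\|T_\lambda^\sigma\chi\|_F$ is polynomially bounded, $\theta_Nc\to c$ for every rapidly decreasing $c$. If $F$ is a TMIB, such sequences are dense, for they include the image of $\SSS(\R^{2n})$ under the continuous surjection $R_{\chi^\circ}$.
\end{proof}

\subsection{Examples}

\begin{examples}\label{examples}
$(i)$ By Poisson summation, every coset of a discrete subgroup of $\R^{2n}$ is $1$-Poisson. So is every separated set whose Dirac comb is a finite linear combination of the combs of such cosets. For instance, remove from $\Z^{2n}$ the points on one coordinate axis. Then $\hd_\Lambda$ has a non-zero singular continuous part, carried by hyperplanes.

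$(ii)$ By definition, a separated Fourier quasicrystal with unit masses is a Poisson set. Kurasov and Sarnak \cite{KS} found non-periodic examples on the line. Alon, Kummer, Kurasov and Vinzant \cite{AKKV} constructed, in every dimension, separated and relatively dense examples that meet each coset of each lattice in a finite set. Dilates of Poisson sets are Poisson. By \cite{FG}, any non-zero Schwartz window generates a frame on all sufficiently dense dilates of these examples.

$(iii)$ For $\varepsilon>0$ let
$$
\Lambda=\{k\in\varepsilon\Z^{2n}\,|\,k_1>0\text{ or }k_1\in2\varepsilon\Z\}.
$$
This separated set contains $2\varepsilon\Z^{2n}$. Its comb is the sum of a lattice comb and $\sum_{j\ge0}\delta_{(2j+1)\varepsilon}\otimes\delta_{\varepsilon\Z^{2n-1}}$. The Fourier transform of the first factor equals $(2i\sin2\pi\varepsilon t)^{-1}$ for $0<|t|<1/(2\varepsilon)$. Hence $\hd_\Lambda$ is not a measure in any neighbourhood of $0$. Since $V_\psi\psi(0)\ne0$, Lemmas \ref{zak} and \ref{janssen} show that $S_{\psi,\psi}$ is unbounded on $\ZZ$ for \emph{every} $\psi\in\SSS(\R^n)\setminus\{0\}$.
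\end{examples}

\section{Gabor frame characterisations of modulation spaces}\label{gabor}

\subsection{Continuity of the Gabor frame operators}

\begin{proof}[Proof of Theorem \ref{main1}]
$(i)\Rightarrow(ii)$. The assertions about $\Fd$ are in Theorem \ref{seq}$(i)$. By \eqref{stft},
$$
C_g=\|g\|_{L^2}^{-2}R_{V_gg}V_g,\qquad V_gD_g=S_{V_gg}.
$$
So $C_g:\MM^F\to\Fd$ and $D_g:\Fd\to\MM^F$ are continuous by Theorem \ref{seq}$(ii)$. From \eqref{comm} we get
$$
C_{g_k}f=e_{-k}\,C_g(\pi(k)^{-1}f),\qquad D_{g_k}c=\pi(k)D_g(e_kc).
$$
Theorem \ref{seq}$(iii)$ therefore gives $\|C_{g_k}\|\le C\check\rho(k)\kappa(k)$ and $\|D_{g_k}\|\le C\rho(k)\kappa(k)$. By \eqref{atoms}, the series
$$
C_\psi=\sum_{k\in\Gamma}\overline{(\psi,g_k)}\,C_{g_k},\qquad D_\gamma=\sum_{k\in\Gamma}(\gamma,g_k)D_{g_k}
$$
converge absolutely in operator norm, and
\begin{equation}\label{bounds}
\|C_\psi\|\le C\|\psi\|_{M^1_{\check\rho\kappa}},\qquad\|D_\gamma\|\le C\|\gamma\|_{M^1_{\rho\kappa}}.
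\end{equation}
The first sum is the analysis operator, as one sees in each coordinate. The second is the synthesis operator on finitely supported sequences.

It remains to show that $D_\gamma(\theta_Nc)\to D_\gamma c$. For a TMIB this follows from Theorem \ref{seq}$(iv)$. For a DTMIB that result shows that $(\theta_Nc)_N$ is bounded in $\Fd$. Since $c$ is polynomially bounded, $D_{g_k}(\theta_Nc)\to D_{g_k}c$ in $\SSS'(\R^n)$, hence weak-$\ast$, for each $k$. Dominated convergence in $k$ completes the argument.

$(ii)\Rightarrow(iii)$. By Proposition \ref{universal}, $\ZZ=\MM^F$ for a TMIB $F$, and then $\rho=1$.

$(iii)\Rightarrow(i)$. The map $\gamma\mapsto S_{\psi,\gamma}$ is continuous from $M^1_\kappa$ into $\LL(L^2)$, and $\ZZ\subset L^2$ continuously. By the closed graph theorem, it is continuous into $\LL(\ZZ)$. Thus
\begin{equation}\label{growth}
\|S_{\psi,\pi(z)\psi}\|_{\LL(\ZZ)}\le C\kappa(z),\qquad z\in\R^{2n}.
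\end{equation}
By Lemmas \ref{janssen} and \ref{zak}, $V_\psi(\pi(z)\psi)\cdot\hd_\Lambda$ is a measure whose variation on $B_z$ is at most $C\kappa(z)$. The smooth function $V_\psi(\pi(z)\psi)$ has modulus $|V_\psi\psi(\cdot-z)|$. This is at least $\|\psi\|^2_{L^2}/2$ on the ball of centre $z$ and some radius $r\le1$ independent of $z$. On that ball $\hd_\Lambda$ is therefore a measure of variation at most $C\kappa(z)$. Covering $B_z$ by a fixed number of such balls proves $(i)$.
\end{proof}

\subsection{Gabor expansions}

\begin{proposition}\label{frameop}
Let $\Lambda$ be $\kappa$-Poisson. For every weight $v$,
\begin{equation}\label{measure}
\|V_\psi\gamma\cdot\hd_\Lambda\|_v\le C\|\psi\|_{M^1_{\check v\kappa}}\|\gamma\|_{M^1_{v\kappa}}.
\end{equation}
If $F$ is a TMIB or a DTMIB, $\psi\in M^1_{\check\rho\kappa}$ and $\gamma\in M^1_{\rho\kappa}$, then $S_{\psi,\gamma}=\pi(V_\psi\gamma\cdot\hd_\Lambda)$ on $\MM^F$ and on $L^2$. In particular, if $S_{\psi,\gamma}=\operatorname{id}$ on $L^2$, then $S_{\psi,\gamma}=\operatorname{id}$ on $\MM^F$ and $\|f\|_{\MM^F}\asymp\|C_\psi f\|_{\Fd}$.
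\end{proposition}
\begin{proof}
Since $|V_{g_k}g_l(z)|=|V_gg(z+k-l)|$ and $V_gg$ decreases rapidly,
$$
\|V_{g_k}g_l\cdot\hd_\Lambda\|_v\le C(v\kappa)(l-k)\le C(\check v\kappa)(k)\,(v\kappa)(l).
$$
With \eqref{atoms}, this proves \eqref{measure}. The representation holds for Schwartz windows by Lemma \ref{janssen}. It extends by density, using \eqref{module}, \eqref{bounds} and \eqref{measure}. If $S_{\psi,\gamma}=\operatorname{id}$ on $L^2$, the injectivity of $\pi$ forces $V_\psi\gamma\cdot\hd_\Lambda=\delta_0$, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Put $v=\max\{\rho,\check\rho\}$, $S=S_{\psi,\psi}$ and $\mu=V_\psi\psi\cdot\hd_\Lambda$. By Proposition \ref{frameop}, $\mu\in\MM^1_v$ and $S=\pi(\mu)$. The frame property says that $S$ is positive and invertible on $L^2$. By Proposition \ref{poisson-wiener}, $\mu$ has an inverse $\nu$ in $(\MM^1_v,\#)$. So $S^{-1}=\pi(\nu)$ is bounded on $\MM^F$ and on $M^1_v$, and it is weak-$\ast$ continuous on $\MM^F$ if $F$ is a DTMIB. In particular, $\widetilde\psi_\lambda=S^{-1}\pi(\lambda)\psi\in M^1_v$.

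The identity $f=S^{-1}D_\psi C_\psi f$ and Theorem \ref{main1} give the norm equivalence and the second expansion. For $f\in\MM^F$ and $h\in M^1_v$,
$$
(S^{-1}f,h)=\Big(f,\int\pi(z)^{-1}h\dd\overline\nu(z)\Big)=(f,S^{-1}h),
$$
because the integral converges in $M^1_v\subset L^2$ and $S^{-1}$ is self-adjoint on $L^2$. Hence $C_\psi S^{-1}f=((f,\widetilde\psi_\lambda))_{\lambda\in\Lambda}$. The first expansion now follows from $f=D_\psi C_\psi S^{-1}f$.
\end{proof}

\subsection{The window classes}
Theorem \ref{main1} identifies exactly which factors $\kappa$ are possible. When $\kappa=1$, the window classes themselves are maximal in the following sense.

\begin{proposition}\label{optimal}
Let $\Lambda\neq\emptyset$ be $1$-Poisson, let $v$ be a weight, and let $\psi,\gamma\in\SSS'(\R^n)$. Consider all TMIB and DTMIB $F$ for which $\rho/v$ is bounded.
\begin{itemize}
\item[$(i)$] $D_\gamma$ maps $\Fd$ into $\MM^F$ for all these $F$ if and only if $\gamma\in M^1_v$.
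\item[$(ii)$] An estimate $\|C_\psi f\|_{\Fd}\le C_F\|f\|_{\MM^F}$, $f\in\SSS(\R^n)$, holds for all these $F$ if and only if $\psi\in M^1_{\check v}$.
\end{itemize}
\end{proposition}
\begin{proof}
Sufficiency is contained in Theorem \ref{main1}. The spaces $F=L^1_v$ and $F=L^\infty_{1/\check v}$ both satisfy $\rho\le v$. Fix $\lambda\in\Lambda$. In $(i)$, the first space gives $\pi(\lambda)\gamma\in M^1_v$, and so $\gamma\in M^1_v$. In $(ii)$, the second gives $|(f,\pi(\lambda)\psi)|\le C\|V_gf/\check v\|_{L^\infty}$. The right-hand side is uniformly bounded on the finite sums $f=\sum_kb_kg_k$ with $|b_k|\le\check v(k)$. Hence $\sum_k|(\pi(\lambda)\psi,g_k)|\check v(k)<\infty$, and $\psi\in M^1_{\check v}$ by \eqref{atoms}.
\end{proof}

\begin{remark}\label{compare}
The synthesis windows of \cite{DP} form the modulation space associated to the amalgam space $W(\mathcal FL^1_\nu,L^1_\omega)$, where $\omega(z)=\|T_z\|_{\LL(F)}$ and $\nu(\zeta)=\max\{1,\|M_{-\zeta}\|_{\LL(F)}\}$. This class contains $M^1_{\sigma_F}$ by \cite[Remark 6.8]{DP}, and it is no larger. Indeed, choose $\phi\in\DD(\R^{2n})$ with $h=V_g^*\phi\ne0$. For $z=(x,\xi)$,
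$$
|V_hf(z)|=|(V_gf,T^\sigma_z\phi)|=|\mathcal F^{-1}(V_gf\cdot T_z\overline\phi)(0,x)|\le\frac{C}{\nu(0,x)}\|V_gf\cdot T_z\overline\phi\|_{\mathcal FL^1_\nu},
$$
because $V_gf\cdot T_z\overline\phi$ is supported in a translate of a fixed compact set. Integrating against $\sigma_F(z)=\omega(z)\nu(0,x)$ proves the claim. The same argument with $\check\omega$ and $\check\nu$ covers the analysis windows.

By \eqref{stft}, $\rho(z)\le\|T_z^\sigma\|_{\LL(F)}\le\sigma_F(z)$. The gap can be of any polynomial order. For $w=\langle\cdot\rangle^r$ and $F=L^1_w\widehat\otimes_\pi\mathcal FL^p_{1/w}$, $1\le p<\infty$, we have $\sigma_F(x,\xi)=\langle x\rangle^{2r}$. However, $\MM^F=W(L^p,L^1)$ by \cite[Corollary 6.10]{DP}, so $\rho$ is bounded.
\end{remark}

For Schwartz windows, our results can be stated without weights or discrete spaces.

\begin{corollary}\label{schwartz}
A separated set $\Lambda\subset\R^{2n}$ is a Poisson set if and only if $S_{\psi,\gamma}$ is bounded on every TMIB on $\R^n$ for all $\psi,\gamma\in\SSS(\R^n)$. Suppose that this holds and that $\psi\in\SSS(\R^n)$ generates a frame of $L^2$ on $\Lambda$. Then $S_{\psi,\psi}$ is an automorphism of every TMIB $E$, in particular of $C_0$ and of $L^p$, $1\le p<\infty$, and
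$$
f=\lim_{N\to\infty}\sum_{\lambda\in\Lambda}\theta(\lambda/N)(f,\widetilde\psi_\lambda)\,\pi(\lambda)\psi\quad\text{in }E
$$
for all $f\in E$ and all $\theta\in\DD(\R^{2n})$ with $\theta(0)=1$.
\end{corollary}
\begin{proof}
Suppose that all the operators $S_{\psi,\gamma}$ are bounded on $\ZZ$, and fix $\psi\ne0$. The closed graph theorem on the Fr\'echet space $\SSS(\R^n)$ gives \eqref{growth} with $\kappa=\langle\cdot\rangle^s$ for some $s$. As in the proof of Theorem \ref{main1}, $\Lambda$ is then $\kappa$-Poisson. The other assertions follow from Proposition \ref{universal} and Theorems \ref{main1} and \ref{main2}.
\end{proof}

\end{document}
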